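\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,longtable}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{itheorem}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bbG}{\mathbb{G}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\md}{\operatorname{mod}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\cH}[1]{(\mathrm{H}_{#1})}

\title[Double flag varieties of finite type]
{The classification of double flag varieties of finite type for symmetric pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(G,K)$ be a complex symmetric pair and let $P\subset G$ and $Q\subset K$ be arbitrary parabolic subgroups. We decide in all cases, classical and exceptional, whether $K$ has finitely many orbits on $G/P\times K/Q$. This includes the triple flag varieties of the exceptional groups.

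The classification rests on a formula for the modality of any connected reductive group acting on a flag variety, in terms of the fixed points of its tori.
\end{abstract}

\maketitle

\section*{Introduction}

Let $G$ be a connected, simply connected semisimple group over $\C$, and let $K=G^\theta$ for an involution $\theta$. To parabolic subgroups $P\subset G$ and $Q\subset K$, Nishiyama and Ochiai \cite{NO} attached the \emph{double flag variety} $X=G/P\times K/Q$. It is \emph{of finite type} if the diagonal action of $K$ has finitely many orbits. For the pair $(G'\times G',\operatorname{diag}G')$ it is a triple flag variety of $G'$.

Triple flag varieties of finite type were classified by Magyar, Weyman and Zelevinsky \cite{MWZ1,MWZ2} for $SL_n$ and $Sp_{2n}$, and by Matsuki \cite{Ma1,Ma2} for the orthogonal groups. Stembridge \cite{St} treated those with a full flag variety as a factor, and the preprint \cite{BDEK} deals with $F_4$.

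For general symmetric pairs, He, Nishiyama, Ochiai and Oshima \cite{HNOO} obtained the classification when $P$ or $Q$ is a Borel subgroup. Without this hypothesis the answer is known for the pair $(GL_{p+q},GL_p\times GL_q)$, by Homma \cite{Ho} and Fresse--Nishiyama \cite{FN1}. It was recently extended to all Levi subgroups of $GL_n$ \cite{FN2}. The survey \cite{FN1} records the remaining classical pairs and the exceptional pairs as open.

We solve the problem for every symmetric pair. The main tool holds in greater generality. Recall that the \emph{modality} of an action is the largest number of parameters in a family of orbits. It vanishes exactly when there are finitely many orbits.

\begin{itheorem}\label{I:mod}
Let $H\to\bbG$ be a homomorphism of connected reductive groups, and let $X$ be a flag variety of $\bbG$. Then
\[
\md(H,X)=\max_{S,Y}\ \bigl(\dim Y-\dim Z_H(S)/S\bigr),
\]
where $S$ runs over the subtori of $H$ and $Y$ over the connected components of $X^S$.
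\end{itheorem}

Thus finiteness is decided by finitely many dimension counts. For the multiple flag varieties of $GL_n$ this is the Tits form criterion of \cite{MWZ1,Ho,FN2}, which is derived there from Kac's theorem \cite{Kac}. The analogous formula for quivers is due to Kac and Crawley-Boevey \cite{CB}. Our proof uses the symplectic geometry of $T^*X$ and no quivers.

The same argument gives a second criterion. Write $\cO_P$ for the Richardson orbit of $P$, and $x=x^\theta+x^{-\theta}$ for the eigenspace decomposition of $x\in\lie g$.

\begin{itheorem}\label{I:null}
The variety $G/P\times K/Q$ is of finite type if and only if $0\in\overline{K\cdot x}$ for every $x\in\overline{\cO_P}$ with $x^\theta\in\overline{\cO_Q}$.
\end{itheorem}

The ``if'' part is essentially Petukhov's isotropy theorem \cite[Theorem 2]{Pe}, and our Lemma~\ref{L:limit} extends the idea behind that theorem. The ``only if'' part shows that $x^{-\theta}$ is nilpotent, which is the nil-projection property conjectured in \cite{FN1}. That finiteness depends only on the Richardson orbits was proved by Aizenbud and Gourevitch \cite{AG}.

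A symmetric pair is a product of pairs in which $G$ is simple or $G=G'\times G'$ with $G'$ simple, and $X$ decomposes accordingly. So the following theorem, together with \cite{MWZ1,MWZ2,Ma1,Ma2}, completes the classification.

\begin{itheorem}\label{I:class}
For $G$ simple, the double flag varieties of finite type are those given by Theorem~\ref{T:classical} in the classical case and by Table~\ref{Tab:exc} in the exceptional case. The triple flag varieties of finite type of the exceptional groups are those in Theorem~\ref{T:triple}.
\end{itheorem}

After the preliminaries in \S\ref{S:prelim}, we prove Theorems~\ref{I:mod} and~\ref{I:null} in \S\ref{S:mod} and adapt them to symmetric pairs in \S\ref{S:levi}. The classification occupies \S\S\ref{S:classical}--\ref{S:triple}. No computer calculation is used, but for exceptional groups we rely on the published tables of nilpotent orbits.

\section{Preliminaries}\label{S:prelim}

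\subsection{}
Finite type is insensitive to isogenies and to the center. We therefore allow $G$ to be connected reductive and $\theta$ to be trivial, and we put $K=(G^\theta)^0$ and $\lie s=\lie g^{-\theta}$. Levi factors of $P$ and $Q$ are denoted by $L$ and $L_Q$.

The closure of $\cO_P$ is $G\cdot\lie u_P$, where $\lie u_P$ is the nilradical of $\lie p$. It depends only on the conjugacy class of $L$. The closure order on nilpotent orbits is written $\ge$. We name orbits by partitions or by Bala--Carter labels \cite{CM}, so that $A_3$, for example, is the orbit of a regular nilpotent element of a Levi subalgebra of type $A_3$.

\subsection{}
Let a connected group $H$ act on a smooth irreducible variety $X$, and let $X_d$ be the union of the orbits of dimension $d$. Then $\md(H,X)=\max_d(\dim X_d-d)$. Let $\mu:T^*X\to\lie h^*$ be the moment map. The \emph{conormal variety} $\cY=\mu^{-1}(0)$ is the union of the conormal bundles of the orbits, so
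\begin{equation}\label{E:conormal}
\dim\cY=\dim X+\md(H,X).
\end{equation}
The next lemma is Richardson's tangent space argument \cite{Ri}.

\begin{lemma}\label{L:fixed}
Let a reductive group $S$ act on $H$ by automorphisms and compatibly on $X$. Then $\md((H^S)^0,Y)\le\md(H,X)$ for every component $Y$ of $X^S$.
\end{lemma}

\begin{proof}
Choose a smooth irreducible subvariety $Z\subset Y$ along which the orbits of $(H^S)^0$ and $H$ have constant dimensions $d'$ and $d$, with $\dim Z-d'=\md((H^S)^0,Y)$. For $z\in Z$ we have $T_zZ\cap\lie hz\subset(\lie hz)^S=\lie h^Sz$. Hence the differential of $H\times Z\to X_d$ has rank at least $d+\dim Z-d'$.
\end{proof}

\subsection{}\label{SS:types}
The \emph{type} of a flag in $\C^n$ is the sequence $a=(a_1,a_2,\dots)$ of the dimensions of its subquotients. Their order will be irrelevant by Theorem~\ref{I:null}, and we take $a_1$ to be the largest. Let $|a|$ be the sum of the parts and $\ell(a)$ the number of nonzero parts, and put
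\[
\|a\|^2=\sum a_i^2,\qquad \sigma_j(a)=\sum\min(a_i,j).
\]
We write $a'\le a$ if this holds termwise in some ordering. Thus $\sigma_j(a)\ge t$ means that there is $a'\le a$ with $|a'|=t$ and all parts at most $j$.

An isotropic flag has type $x=(x_1,\dots,x_r;x_0)$ if the Levi factor of its stabilizer is $\prod GL_{x_i}\times SO_{x_0}$ or $\prod GL_{x_i}\times Sp_{x_0}$. This group has dimension
\[
d(x)=\sum_{i\ge1}x_i^2+\tfrac12x_0(x_0\mp1),
\]
with the upper sign in the orthogonal case. Put $r(x)=r$, $\tilde x=(x_1,\dots,x_r,x_0,x_r,\dots,x_1)$ and $|x|=|\tilde x|$. We call $x$ \emph{trivial} if $r=0$, and \emph{Siegel} if $r=1$ and $x_0=0$. The relation $x'\le x$ is termwise, with $x_0'\equiv x_0 \pmod 2$. Put
\[
\tau_j(x)=\sum_{i\ge1}\min(x_i,2j)+\min(\lfloor x_0/2\rfloor,j).
\]
This is the largest value of $|y|$ over the sequences $y$ with parts at most $j$ such that $y+y^{\op}\le\tilde x$, where $y^{\op}$ is $y$ reversed.

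In the orthogonal case the types $(\dots,1;0)$ and $(\dots;2)$ give the same Levi subgroup. We always \emph{normalize} a given type to the second form, so that $x_0=0$ implies $x_i\ge2$ for all $i\ge1$. If $x_0=0$, the flag contains a Lagrangian subspace, which belongs to one of two families.

\subsection{}\label{SS:known}
We quote three results.

(1) By \cite[Theorem 2.2]{MWZ1}, a triple flag variety of $GL_n$ is of infinite type if and only if its three types, in some order, are $\ge$ one of
\begin{equation}\label{E:MWZ}
(1^3,1^3,1^3),\qquad(2^2,1^4,1^4),\qquad(3^2,2^3,1^6).
\end{equation}

(2) By \cite{St}, the $G$-variety $G/P_1\times G/P_2$ is spherical in the following cases. It then gives a triple flag variety of finite type with any third factor.
\begin{itemize}
\item $G=SO_{2n}$, with types $(1;2n-2)$ and $x$, where $\ell(\tilde x)\le4$.
\item $G=SO_{2n}$, with types $(n;0)$ and $x$, where $\tau_1(x)\le3$ and $\tau_2(x)\le5$.
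\item $G=E_6$, with $L_1=D_5$ and $L_2\in\{D_5,A_5,D_4,A_4+A_1\}$.
\item $G=E_7$, with $L_1=E_6$ and $L_2\in\{E_6,D_6,A_6\}$.
\end{itemize}

(3) Tables 2 and 3 of \cite{HNOO} list the $P$ for which $X$ is of finite type for all $Q$, and the $Q$ for which this holds for all $P$. We state each entry at the place where it is used.

\section{Modality of actions on flag varieties}\label{S:mod}

Let $H$, $\bbG$ and $X$ be as in Theorem~\ref{I:mod}, and let $\delta(H,X)$ be the maximum appearing there. Put $V=(\operatorname{Lie}\bbG)^*$. The moment map $\Phi:T^*X\to V$ of $\bbG$ is proper, and $\Phi^{-1}(0)$ is the zero section. Let $\omega$ be the symplectic form of $T^*X$. For a cocharacter $\lambda$ of $H$, let $V_{\ge0}(\lambda)$ and $V_{>0}(\lambda)$ be the sums of the weight spaces of nonnegative and of positive weight. Up to the action of $H$ there are only finitely many such subspaces.

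\subsection{Passage to fixed points}

\begin{lemma}\label{L:limit}
Let $\varphi:Z\to\cY$ be a morphism from a smooth irreducible variety. Let $E$ be $V_{\ge0}(\lambda)$ or $V_{>0}(\lambda)$, and suppose that $\Phi\varphi(z)\in H\cdot E$ for a dense set of points $z$. Then there are a smooth irreducible variety $Z'$, a dominant morphism $\pi:Z'\to Z$ and a morphism $\varphi_0:Z'\to\cY^\lambda$ such that
\[
\varphi_0^*\omega=\pi^*\varphi^*\omega .
\]
If $E=V_{>0}(\lambda)$, then $\varphi_0$ maps into the zero section.
\end{lemma}

\begin{proof}
Let $Z'$ be the smooth locus of a component of $\{(z,h)\in Z\times H: h^{-1}\Phi\varphi(z)\in E\}$ that dominates $Z$. Put $\varphi_1(z,h)=h^{-1}\varphi(z)$. The Liouville form is $H$-invariant, and at points of $\cY$ it vanishes on the tangent spaces to the orbits. So it has the same pull-back under $\varphi_1$ as under $\varphi\pi$. Hence $\varphi_1^*\omega=\pi^*\varphi^*\omega$.

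Put $\varphi_t=\lambda(t)\varphi_1$ for $t\ne0$. The map $(t,z')\mapsto\Phi\varphi_t(z')$ extends to $\C\times Z'$. Since $\Phi$ is proper, $(t,z')\mapsto\varphi_t(z')$ extends outside a subset of codimension two. After shrinking $Z'$ it extends to $\C\times Z'$, and this defines $\varphi_0$. The form $\varphi_t^*\omega$ does not depend on $t\neq0$, so by continuity it equals $\varphi_0^*\omega$. The last assertion holds because then $\Phi\varphi_0=0$.
\end{proof}

\begin{proposition}\label{P:rank}
For every $\varphi:Z\to\cY$ as above, the form $\varphi^*\omega$ has rank at most $2\delta(H,X)$.
\end{proposition}

\begin{proof}
We use induction on $\dim H$. It suffices to bound the rank on a dense open subset of $Z$.

Suppose that some point $y=\varphi(z)$ has a finite stabilizer, which is an open condition on $z$. The image of $d\varphi_z$ lies in $\ker d\mu_y=(\lie hy)^\perp$, and this space contains $\lie hy$. So the rank at $z$ is at most $2(\dim X-\dim H)$. This is the term of $2\delta(H,X)$ with $S=1$.

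Otherwise every $v=\Phi\varphi(z)$ has an infinite stabilizer. If $Hv$ is closed, this stabilizer is reductive and contains a nontrivial cocharacter. If $Hv$ is not closed, the Hilbert--Mumford criterion \cite{Ke} applies. In both cases $v\in V_{\ge0}(\lambda)$ for some nontrivial cocharacter $\lambda$ of $H$. So Lemma~\ref{L:limit} applies with a nontrivial $\lambda$.

Now $(T^*X)^\lambda=T^*(X^\lambda)$ as symplectic varieties. Hence $\varphi_0$ maps $Z'$ to $T^*Y$ for one component $Y$ of $X^\lambda$, which is a flag variety of $Z_{\bbG}(\lambda)/\lambda(\C^\times)$. Its image lies in the conormal variety for the group $H'=Z_H(\lambda)/\lambda(\C^\times)$. By induction $\varphi_0^*\omega$ has rank at most $2\delta(H',Y)$. Taking preimages of the tori of $H'$ shows that $\delta(H',Y)\le\delta(H,X)$. Since $\pi$ is generically smooth, the bound holds for $\varphi^*\omega$.
\end{proof}

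\subsection{Proof of Theorem~\ref{I:mod}}
A torus $S$ acts trivially on each component $Y$ of $X^S$. So Lemma~\ref{L:fixed} gives
\[
\md(H,X)\ge\md(Z_H(S),Y)\ge\dim Y-\dim Z_H(S)/S .
\]
Conversely, in a symplectic vector space of dimension $2n$, a subspace on which the form has rank $2r$ has dimension at most $n+r$. Applying Proposition~\ref{P:rank} to the smooth locus of each component of $\cY$, we get $\dim\cY\le\dim X+\delta(H,X)$. Now use \eqref{E:conormal}.\qed

\subsection{Proof of Theorem~\ref{I:null}}
We show that $H$ has finitely many orbits on $X$ if and only if $0\in\overline{Hv}$ for all $v\in\Phi(\cY)$. The theorem is the case $\bbG=G\times K$, $H=K$. Indeed, $\Phi(\cY)$ then consists of the pairs $(x,-x^\theta)$ with $x\in\overline{\cO_P}$ and $x^\theta\in\overline{\cO_Q}$.

If the condition holds, then every $v\in\Phi(\cY)$ lies in some $V_{>0}(\lambda)$. By Lemma~\ref{L:limit} the components of $\cY$ are isotropic. So the modality is zero by \eqref{E:conormal}.

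Conversely, if there are finitely many orbits, then $\cY$ is Lagrangian. Let $F\in\C[V]^H$ be homogeneous of positive degree. The Hamiltonian flow of $F\circ\Phi$ preserves $\mu$, so its vector field is tangent to $\cY$ at smooth points. Since $\cY$ is Lagrangian, $F\circ\Phi$ is constant on each component. The components are conical, so $F$ vanishes on $\Phi(\cY)$.\qed

\section{Reduction to Levi subgroups}\label{S:levi}

We return to $X=G/P\times K/Q$. Define the \emph{excess} $\chi(X)$ and the even integer $f(X)$ by
\[
\chi(X)=\dim X-\dim[G,G]^\theta,\qquad f(X)=\dim L+\dim L_Q-\dim\lie s .
\]
Then $\chi(X)=\dim Z(G)^\theta-f(X)/2$. If $\chi(X)>0$, then $X$ is of infinite type.

By a \emph{Levi piece} we mean a connected semisimple $\theta$-stable normal subgroup $M$ of $Z_G(S)$, for some torus $S\subset K$. Put $M_K=(M^\theta)^0$. Let $P_1$ and $Q_1$ be conjugates of $P$ and $Q$, under $G$ and $K$ respectively, which contain $S$. Put $P'=M\cap P_1$ and $Q'=M_K\cap Q_1$. We call
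\[
X'=M/P'\times M_K/Q'
\]
a \emph{restriction} of $X$. A restriction of a restriction is a restriction. Comparing nilradicals gives $\cO_{P'}\subset\overline{\cO_P}$ and $\cO_{Q'}\subset\overline{\cO_Q}$.

\begin{proposition}\label{P:restr}
The variety $X$ is of finite type if and only if $\chi(X')\le0$ for every restriction $X'$. In that case all restrictions are of finite type.
\end{proposition}

\begin{proof}
The components $Y$ of $X^S$ are the restrictions with $M=[Z_G(S),Z_G(S)]$, and they satisfy $\dim Y-\dim Z_K(S)/S\le\chi(Y)$. So sufficiency follows from Theorem~\ref{I:mod}. If $X$ is of finite type, then $Z_K(S)$ has finitely many orbits on $Y$ by Lemma~\ref{L:fixed}. Hence it has finitely many on each factor $X'$ of $Y$, where its orbits are those of $M_K$.
\end{proof}

Since $\chi$ is additive, we may test the factors of $M$ separately.

\begin{proposition}\label{P:mono}
Let $M$ be a Levi piece. Let $P'\subset M$ and $Q'\subset M_K$ be any parabolic subgroups with $\cO_{P'}\subset\overline{\cO_P}$ and $\cO_{Q'}\subset\overline{\cO_Q}$. If $M/P'\times M_K/Q'$ is of infinite type, then so is $X$.
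\end{proposition}

\begin{proof}
By Theorem~\ref{I:null} there is $x\in\overline{\cO_{P'}}$ with $x^\theta\in\overline{\cO_{Q'}}$ such that the closure of $M_Kx=Z_K(S)x$ does not contain $0$. Let $Z_K(S)x'$ be the closed orbit in this closure. As $S$ fixes $x'$, the orbit $Kx'$ is closed by Luna's criterion \cite{Lu}. It is then the unique closed orbit in $\overline{Kx}$, so $0\notin\overline{Kx}$. Apply Theorem~\ref{I:null} again.
\end{proof}

\section{Classification for classical symmetric pairs}\label{S:classical}

Let $a$ be the type of $P$. Let $b$ be the type of $Q$, or $(b,c)$ if $K$ has two factors acting on $\C^p$ and $\C^q$. A flag fixed by a torus is a direct sum of flags in the weight spaces. So, up to products, the restrictions of $X$ are as follows.
\begin{itemize}
\item For every pair: varieties for a pair of the same kind, with types $a'\le a$, $b'\le b$, $c'\le c$.
\item For AI and AII: triple flag varieties $(a',a'',y)$ of $GL_m$, with $a'+a''\le a$ and $y+y^{\op}\le\tilde b$.
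\item For BDI and CII: varieties $(y;z,w)$ of type AIII, with $y+y^{\op}\le\tilde a$, $z+z^{\op}\le\tilde b$ and $w+w^{\op}\le\tilde c$.
\item For CI and DIII: varieties $(y;z,w)$ of type AIII, with $y+y^{\op}\le\tilde a$ and $z+w\le b$.
\end{itemize}
All such data of matching sizes occur, with one proviso. If $G=SO_{2n}$, $a_0=0$ and $|y|=n$, then the occurrence may depend on the families of the Lagrangians. If $|y|<n$, the family can be adjusted in the remaining coordinates.

We have $\chi>0$ if and only if $f<0$, except in type AIII, where the condition is $f\le0$.

\subsection{AIII: $(\lie{gl}_{p+q},\lie{gl}_p\oplus\lie{gl}_q)$}\label{SS:AIII}
Let $(i,j,k)$ be a permutation of $(1,1,1)$, $(1,1,2)$ or $(1,2,3)$. Consider the ten conditions
\[
\cH{ijk}\qquad\sigma_i(a)\ge2i+j+k,\quad\sigma_j(b)\ge i+k,\quad\sigma_k(c)\ge i+j .
\]
The following is Homma's theorem \cite{Ho}. We include a short proof, which uses the inequalities of Kac's fundamental region and is the model for \S\ref{SS:CII}.

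\begin{proposition}\label{P:AIII}
The variety $X$ is of finite type if and only if no condition $\cH{ijk}$ holds.
\end{proposition}

\begin{proof}
Here $f=\|a\|^2+\|b\|^2+\|c\|^2-2pq$. If $\cH{ijk}$ holds, there is a restriction with $p=i+k$ and $q=i+j$ whose parts are bounded by $i$, $j$, $k$. It has $f\le i(p+q)+jp+kq-2pq=0$.

Conversely, let $(a;b,c)$ be a minimal nonzero triple with $f\le0$. Then $p,q\ge1$. Let $\alpha,\beta,\gamma$ be the largest parts of $a,b,c$. Lowering $\alpha$ and $\beta$ by one changes $f$ by $2(q+1-\alpha-\beta)$, and the result is at least $2$. Arguing in the same way with $\gamma$, we get
\begin{equation}\label{E:fund}
q\ge\alpha+\beta,\qquad p\ge\alpha+\gamma,\qquad |a|\ge2\alpha+\beta+\gamma .
\end{equation}
In particular $\ell(a)\ge3$. We may assume $\ell(b)\le\ell(c)$.

Let $\ell(b)\ge2$. If $\ell(a)\ge4$, then $\cH{111}$ holds. If $\ell(a)=3$, then all parts of $a$ are at least $\beta+\gamma$, so $\ell(b)\ge3$ gives $\cH{211}$. If instead $\ell(b)=2$, then both parts of $b$ are at least $p-\beta\ge2\gamma$. So the parts of $a$ are at least $3\gamma$, and $q\ge5\gamma$. This gives $\cH{321}$.

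Let $\ell(b)=1$, so that $\beta=p$. Then $q\ge2\alpha+\gamma$ and $|a|\ge3\alpha+2\gamma$, so $\ell(c)\ge2$ and $\ell(a)\ge4$. If $\ell(c)=2$, then both parts of $c$ are at least $2\alpha$, so $p\ge3\alpha$ and $|a|\ge7\alpha$. This gives $\cH{132}$. If $\ell(c)\ge3$ and $\ell(a)\ge5$, then $\cH{121}$ holds. If $\ell(a)=4$, then all parts of $a$ are at least $2\gamma$, so $p\ge3\gamma$ and $q\ge5\gamma$. This gives $\cH{231}$.
\end{proof}

\subsection{AI: $(\lie{gl}_n,\lie{so}_n)$, $n\ge3$}

\begin{proposition}\label{P:AI}
The variety $X$ is of finite type if and only if $\ell(a)\le2$, or $b$ is trivial, or $\ell(a)=3$ and $b$ is Siegel.
\end{proposition}

\begin{proof}
The variety $X$ is a component of the fixed points of the involution $(F,F',E)\mapsto(F'^\perp,F^\perp,E^\perp)$ on the triple flag variety of type $(a,a^{\op},\tilde b)$. So sufficiency follows from Lemma~\ref{L:fixed} and \eqref{E:MWZ}, as in \cite{NO}.

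In all other cases $X$ has a restriction with $f<0$, where $f=\|a\|^2+d(b)-n(n+1)/2$. For $n$ odd, take $a'=(1^3)$ and $b'=(1;1)$. For $n$ even and $b$ not Siegel, take $|a'|=4$ with $\ell(a')\ge3$ and $d(b')=2$. For $b$ Siegel, take $a'=(1^4)$ and $b'=(2;0)$.
\end{proof}

\subsection{AII: $(\lie{gl}_n,\lie{sp}_n)$, $n$ even}

\begin{proposition}\label{P:AII}
The variety $X$ is of finite type if and only if $\sigma_2(a)\le5$, or $b_0\ge n-2$, or $b$ is Siegel and $\sigma_2(a)\le7$.
\end{proposition}

\begin{proof}
The first two cases are of finite type by \cite{HNOO}. Suppose that neither holds. If $b$ is not Siegel, then $\tau_1(b)\ge3$, and $(1^3,1^3,1^3)$ is a restriction. If $b$ is Siegel and $\sigma_2(a)\ge8$, then $(1^4,1^4,2^2)$ is a restriction.

Let $b$ be Siegel and $\sigma_2(a)\le7$. In a restriction $(a',a'',y)$ we have $\ell(y)\le2$ and $\sigma_2(a'+a'')\le7$, so it is of finite type by \eqref{E:MWZ}. A restriction of type AII and size $m$ has $f=\|a'\|^2-m(m-2)/4$. This is positive if $\ell(a')\le4$. Otherwise $a'=(s,t,1,1,1)$ or $a'=(m-5,1^5)$. In these cases $4f\ge m^2-10m+30$ and $4f=(m-6)(3m-20)$ respectively. Both are nonnegative for even $m$.
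\end{proof}

\subsection{BDI: $(\lie{so}_{p+q},\lie{so}_p\oplus\lie{so}_q)$}

\begin{proposition}\label{P:BDI}
Let $a,b,c$ be normalized. Then $X$ is of finite type if and only if one of the following holds.
\begin{enumerate}
\item The triple $(\tilde a;\tilde b,\tilde c)$ satisfies no condition $\cH{ijk}$.
\item The types $b$ and $c$ are Siegel, and $a=(1,1;p+q-4)$.
\item We have $b=c=(2;0)$ and $a=(2,2;0)$, and the Lagrangian fixed by $P$ is not in the family of the sum of the two Lagrangians fixed by $Q$.
\end{enumerate}
\end{proposition}

\begin{proof}
Here $f=d(a)+d(b)+d(c)-pq$. The map $F\mapsto F^\perp$ is an involution of the variety $(\tilde a;\tilde b,\tilde c)$ of type AIII, and $X$ is a component of its fixed points. So (1) is sufficient by Lemma~\ref{L:fixed}.

Now assume $\cH{ijk}$. Call a type $x$ \emph{$j$-bounded} if $x_i\le j$ for $i\ge1$ and $x_0\le j+1$. Then $2d(x)\le j|x|$, with strict inequality if $j=1$ and $|x|$ is odd. If $\sigma_j(\tilde x)\ge t$ and $t'\in\{t,t+1\}$ has the parity of $|x|$, then there is a $j$-bounded $x'\le x$ with $|x'|=t'$.

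Put $p_0=i+k$ and $q_0=i+j$. Let $p'\in\{p_0,p_0+1\}$ and $q'\in\{q_0,q_0+1\}$ have the parities of $p$ and $q$. Choose a $j$-bounded $b'\le b$ of size $p'$ and a $k$-bounded $c'\le c$ of size $q'$. If there is an $i$-bounded $a'\le a$ of size $p'+q'$, then
\[
2f(X')\le-p'(q'-q_0)-q'(p'-p_0).
\]
This is negative unless $(p',q')=(p_0,q_0)$. In that case the inequality is strict unless $(i,j,k)=(1,1,1)$, because one of the three types is $1$-bounded of odd size.

If there is no such $a'$, then $p'=p_0+1$, $q'=q_0+1$ and $\sigma_i(\tilde a)=p_0+q_0$. The largest $i$-bounded type below $a$ then has size $p_0+q_0$ and all entries at most $i$. Enlarging it by a hyperbolic plane increases $d$ by at most $2i+1$. We obtain
\[
2f(X')\le2i+2-p'-q'=-j-k<0 .
\]

It remains to treat $\cH{111}$ with $p,q$ even. By normalization $p,q\ge4$. There is $b'\le b$ of size $4$ with $d(b')=4$ if $b$ is Siegel, and with $d(b')=2$ otherwise. The same holds for $c$. If $a_0=0$, then $a\ge(2,2;0)$, which has $d=8$. If $a=(1,1;a_0)$, then $a\ge(1,1;4)$, which also has $d=8$. Otherwise $a\ge(2,1;2)$ or $a\ge(1^3;2)$, and these have $d\le6$.

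So there is a restriction with $f<0$, unless $b,c$ are Siegel and either (2) holds or $a_0=0$. In the last case $(1^4;1^2,1^2)$ is a restriction if $p+q>8$. If $p+q=8$, this restriction belongs to $GL(W)$ for a Lagrangian $W$. Both Lagrangians named in (3) must meet $W$ in codimension two, so it occurs exactly when they are in the same family.

Finally, assume (2) or (3). Restrictions of type AIII have $\ell(z),\ell(w)\le2$, and they have $\ell(y)\le3$ or $|y|\le4$. They do not satisfy $\cH{111}$, so they satisfy no $\cH{ijk}$. A restriction of type BDI not covered by (1) has $a'=(2,2;0)$ and $f=0$, or it has $a'=(1,1;N-4)$ with $N$ even and
\[
f\ge2+\tbinom{N-4}{2}-\tfrac18N^2=\tfrac38(N-4)(N-8)>-2 .
\]
As $f$ is even, $f\ge0$.
\end{proof}

\subsection{CI: $(\lie{sp}_{2n},\lie{gl}_n)$}

\begin{proposition}\label{P:CI}
Let $P\neq G$ and $Q\ne K$. Then $X$ is of finite type if and only if $r(a)=1$ and at least one of $\ell(b)=2$, $a_1=1$, $a_0=0$ holds.
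\end{proposition}

\begin{proof}
In these cases $(\tilde a;b,b)$ satisfies no $\cH{ijk}$, and Lemma~\ref{L:fixed} applies as for BDI. Otherwise $X$ has the restriction $a'=(1,1;0)$, $b'=(1^2)$, or the restriction $a'=(2;2)$, $b'=(1^3)$. Both have $f=-2$.
\end{proof}

\subsection{CII: $(\lie{sp}_{p+q},\lie{sp}_p\oplus\lie{sp}_q)$, $p,q$ even}\label{SS:CII}
Let $\cH{ijk}^\tau$ denote $\cH{ijk}$ with $\tau$ in place of $\sigma$. Consider also the following conditions, up to exchanging $b$ and $c$.
\[
\begin{array}{ll}
(\mathrm S_1)\ \ r(a)\ge3,\ r(b)\ge1,\ r(c)\ge2;\qquad&(\mathrm S_2)\ \ r(a)\ge4,\ r(c)\ge3;\\[2pt]
(\mathrm S_3)\ \ a\ge(3,1;0),\ r(b),r(c)\ge2;&(\mathrm S_4)\ \ a\ge(5;2),\ r(b),r(c)\ge3 .
\end{array}
\]

\begin{proposition}\label{P:CII}
The variety $X$ is of finite type if and only if none of the conditions $\cH{ijk}^\tau$, $(\mathrm S_1),\dots,(\mathrm S_4)$ holds.
\end{proposition}

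\begin{proof}
The conditions $\cH{ijk}^\tau$ say that some restriction of type AIII is of infinite type. We have $f=d(a)+d(b)+d(c)-pq$. The conditions $(\mathrm S_1),\dots,(\mathrm S_4)$ give restrictions with $f<0$, of sizes $(p,q)=(2,4)$, $(2,6)$, $(4,4)$, $(6,6)$.

For the converse, let $(a;b,c)$ be minimal with $f<0$, and suppose that none of the conditions holds. Let $\alpha,\beta,\gamma$ be the largest parts of $\tilde a,\tilde b,\tilde c$. Removing a hyperbolic plane at a largest part of $a$ lowers $d(a)$ by $2\alpha-1$, and similarly for $b$ and $c$. Since $f\le-2$, minimality again gives \eqref{E:fund}. We also use that $\tau_1(x)\ge|x|/\max(\xi,2)$, where $\xi$ is the largest part of $\tilde x$.

If $p=2$, then $\alpha=\gamma=1$ and $f=d(b)+1-q$. This gives $(\mathrm S_1)$ if $d(b)=1$, and $(\mathrm S_2)$ if $d(b)=3$. So $p\geq4$, and likewise $q\ge4$.

\emph{Case 1: $b$ and $c$ are nontrivial.} Then $\tau_1(a)\le3$, since $\cH{111}^\tau$ fails. As $|a|\ge\max(8,2\alpha+2)$, we have $a=(s,1;0)$ or $a=(s;a_0)$. In the first case $\beta=\gamma=1$, and $(\mathrm S_3)$ holds. In the second, \eqref{E:fund} gives
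\[
a_0\ge\beta+\gamma,\qquad2s\ge a_0+\beta+\gamma .
\]
If $a_0=2$, then $\beta=\gamma=1$, $p=q=s+1$ and $f=3-s$. So $s\ge5$, and $(\mathrm S_4)$ holds.

Let $a_0\ge4$. Then $p,q\ge6$, so $s\ge4$ and $\tau_2(a)=6$. Since $\cH{211}^\tau$ fails, we may assume $\tau_1(b)\le2$. Note that $p\ge\alpha+\gamma\ge\beta+2\gamma$. If $b=(1;p-2)$, these are equalities, and $a_0=p-1$ would be odd. So $b$ is Siegel, and $\beta=p/2\ge2\gamma$.

If $p\ge8$, then $a_0\ge6$, $s\ge6$ and $q\ge\max(10,5\gamma)$. This gives $\cH{321}^\tau$. If $p=6$, then $\gamma=1$, $a_0=4$ and $q=2s-2$, so $f=(s-5)(s-6)\ge0$. Both are contradictions.

\emph{Case 2: $b$ is trivial.} Then $q\ge p+\alpha$ and $p\ge\alpha+\gamma$. In particular $c$ is nontrivial, $q\ge6$ and $|a|\ge10$.

Suppose that $\tau_1(c)\le2$. If $c=(1;q-2)$, then $p=q-1$, which is impossible. So $c$ is Siegel, whence $q\ge4\alpha$ and $p\ge3\alpha$. If $p\ge6$, then $q\ge8$ and $|a|\ge\max(14,7\alpha)$, which gives $\cH{132}^\tau$. If $p=4$, then $\alpha=1$, $q=6$ and $f=0$.

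Hence $\tau_1(c)\ge3$. Then $\tau_1(a)\le4$, since $\cH{121}^\tau$ fails, and so $\alpha\ge3$. We have
\[
|a|\ge2p+\alpha\ge3\alpha+2\gamma .
\]
Among the types with $\tau_1\le4$, this leaves $(\alpha,1;\alpha)$ and $(\alpha,t;0)$. For the first, $\alpha$ is even and $p=\alpha+1$, which is impossible. For the second, $2t\ge\alpha+2\gamma$, so $t\ge3$ and $\alpha\ge2\gamma$. If $t\ge4$, then $p\ge6$ and $q\ge\max(10,5\gamma)$, which gives $\cH{231}^\tau$. If $t=3$, then $\alpha+6\ge2p\ge2\alpha+2\gamma$. As $p$ is even, this forces $\alpha=3$, $\gamma=1$, $p=4$ and $q=8$. Then $f=0$, a contradiction.
\end{proof}

\subsection{DIII: $(\lie{so}_{2n},\lie{gl}_n)$, $n\ge4$}

\begin{proposition}\label{P:DIII}
Let $a$ be normalized. Then $X$ is of finite type if and only if one of the following holds.
\begin{enumerate}
\item $\sigma_2(b)\le3$.
\item $\tau_1(a)\le3$, and $\tau_2(a)\le5$ or $\sigma_2(b)\le5$.
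\item $a=(2,2;0)$, and the Lagrangian fixed by $P$ is not in the family of the Lagrangians fixed by $K$.
\end{enumerate}
Otherwise $X$ has a restriction of type AIII which is of infinite type.
\end{proposition}

\begin{proof}
Suppose that (1)--(3) fail. If $\tau_1(a)\ge4$, then $(1^4;1^2,1^2)$ is a restriction; for $a=(2,2;0)$ the families are compared as in Proposition~\ref{P:BDI}. Otherwise $\tau_2(a),\sigma_2(b)\ge6$, and $(2^3;1^3,1^3)$ is a restriction.

Cases (1) and (3), and case (2) with $\tau_2(a)\le5$, are of finite type by \cite{HNOO}. In the remaining case $r(a)=1$, $n\ge6$ and $\sigma_2(b)\le5$. Restrictions of type AIII have $\ell(y)\le3$ and $\ell(z)+\ell(w)\le5$, so they satisfy no $\cH{ijk}$. For a restriction of type DIII with $a'=(m-t;2t)$ we have
\[
f=\|b'\|^2+3t^2-(2m+1)t+m\ge\|b'\|^2-\tfrac13(m^2-2m)-\tfrac1{12}.
\]
Here $\ell(b')\le3$ or $b'=(m-3,1^3)$, and in both cases the right side is positive.
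\end{proof}

We have proved the following.

\begin{theorem}\label{T:classical}
For $G$ simple of classical type, the double flag varieties of finite type are exactly those described in Propositions~\ref{P:AIII}--\ref{P:DIII}, together with those for which $P=G$ or $Q=K$.
\end{theorem}

\section{Classification for exceptional symmetric pairs}\label{S:exc}

Assume $P\ne G$ and $Q\ne K$. We verify Table~\ref{Tab:exc} at the end of this section.

Suppose that $\lie k=\lie k_1\oplus\lie{sl}_2$ with $\lie k_1$ simple of rank at least $3$. Then $b$ and $L_Q$ refer to $\lie k_1$. We put $\epsilon=0$ if $\lie q\supset\lie{sl}_2$ and $\epsilon=1$ otherwise, and $u$ denotes a nonzero nilpotent element of this $\lie{sl}_2$. For $\lie{so}_{12}$ and $\lie{so}_{16}$, the sign $+$ marks the family of Lagrangians given by the highest weight of the half-spin module in $\lie s$. It also marks the Richardson orbits of the corresponding types.

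\subsection{Richardson orbits}\label{SS:Rich}
The facts in this subsection are read from the tables of induced orbits \cite{Sp,GE} and the closure diagrams \cite{Sp}. In type $E$, call $P$ \emph{small} if $\cO_P\not\ge A_3$. Call it \emph{medium} if $\cO_P\ge A_3$ and $\cO_P\not\ge D_4$. The types of $L$ are as follows.

\begin{center}\small
\begin{tabular}{c|l|l}
$G$&small: $L$ $(\cO_P,\ \dim G/P)$&medium: $L$\\\hline
$E_6$&$D_5\ (2A_1,16)$,\ \ $A_5\ (A_2,21)$,&$A_4$,\ $A_3+A_1$,\ $2A_2+A_1$,\\
&$D_4\ (2A_2,24)$,\ \ $A_4+A_1\ (A_2+2A_1,25)$&$A_3$,\ $A_2+2A_1$\\\hline
$E_7$&$E_6\ ((3A_1)'',27)$,\ \ $D_6\ (A_2,33)$,&$D_5$,\ $A_5+A_1$,\ $A_5'$,\ $A_4+A_2$,\ $A_4+A_1$,\\
&$D_5+A_1\ (2A_2,42)$,\ \ $A_6\ (A_2+3A_1,42)$&$D_4+A_1$,\ $D_4$,\ $A_3+A_2+A_1$\\\hline
$E_8$&$E_7\ (A_2,57)$,\ \ $D_7\ (2A_2,78)$&$E_6+A_1$,\ $D_6$,\ $A_7$,\ $D_5+A_2$,\ $A_6+A_1$
\end{tabular}
\end{center}

For medium $P$ we have $\dim G/P\le31,53,98$ respectively. We also use the following relations.
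\begin{itemize}
\item[(R1)] Always $\cO_P\ge2A_1$. Also $\cO_P\ge A_2$, unless $L=D_5\subset E_6$ or $L=E_6\subset E_7$.
\item[(R2)] We have $\cO_P\not\ge2A_2$ exactly for $L=D_5,A_5,A_4+A_1,A_4$ in $E_6$, for $L=E_6,D_6,A_6$ in $E_7$, and for $L=E_7$ in $E_8$.
\item[(R3)] In $E_7$ we have $\cO_P\not\ge(3A_1)''$ exactly for $L=D_6$. In $E_7$ and $E_8$ we have $A_6\ge D_4$.
\item[(R4)] In $E_7$ we have $\cO_P\not\ge A_5''$ exactly when $L$ is $A_4$ or $(A_3+A_1)''$, or has semisimple rank at least $5$ and is neither $2A_2+A_1$ nor $A_2+3A_1$.
\end{itemize}
If $P$ is small, then its restrictions to type $A$ have $\ell(a)\le3$, and its restrictions to type $D$ have $\ell(\tilde a)\le3$. Indeed, the types $(1^4)$, $(1,1;2)$ and $(2,2;0)$ all have Richardson orbit $A_3$.

For $F_4$, where a tilde marks short roots, the data are
\[
\begin{array}{c|c|c|c|c|c|c}
L&C_3&B_3&A_2+\tilde A_1,\ \tilde A_2+A_1,\ B_2&\tilde A_2&A_2&\text{others}\\\hline
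\cO_P&A_2&\tilde A_2&F_4(a_3)&B_3&C_3&\ge B_3,\ C_3\\
\dim G/P&15&15&20&21&21&22,\ 23,\ 24
\end{array}
\]
Here $A_1+\tilde A_1<A_2,\tilde A_2<F_4(a_3)<B_3,C_3$. The orbit $B_2$ has dimension $36$ and lies below $F_4(a_3)$.

\subsection{$(\lie g_2,\lie{sl}_2\oplus\lie{sl}_2)$}
Proper restrictions have rank one and excess at most $0$. So $X$ is of finite type if and only if $\dim X\le6$, that is, if and only if $P$ and $Q$ are maximal.

\subsection{$(\lie f_4,\lie{so}_9)$}
All long roots are roots of $\lie k$. So a factor of a maximal Levi subgroup on which $\theta$ is nontrivial has rank at most $2$ and type AIII, or is $(\lie{so}_7,\lie{so}_6)$, or is $(\lie{sp}_6,\lie{sp}_4\oplus\lie{sp}_2)$. By \S\ref{S:classical}, only the last gives a variety of infinite type, and only for two Borel subgroups. Their Richardson orbits are $C_3$ and $[5,2^2]$.

By Propositions~\ref{P:restr} and~\ref{P:mono}, $X$ is of infinite type if and only if $\dim X>36$, or $\cO_P\ge C_3$ and $\cO_Q\ge[5,2^2]$. The last relation means $\dim K/Q\ge13$. Since $\dim K/Q\le16$, we obtain the rows FII.

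\subsection{$(\lie f_4,\lie{sp}_6\oplus\lie{sl}_2)$}
The roots of $\lie k$ are $\pm2e_i$, $\pm e_i\pm e_j$ and $\pm2\eta$. The weights of $\lie s$ are $\pm e_1\pm e_2\pm e_3\pm\eta$ and $\pm e_i\pm\eta$. The roots in the subspaces
\[
\langle e_1+e_2,\ e_3+\eta\rangle,\qquad\langle e_1,\ e_2+e_3,\ \eta\rangle,\qquad(e_1+e_2+e_3+\eta)^\perp
\]
give the Levi pieces $(\lie{sp}_4,\lie{gl}_2)$, $(\lie{so}_7,\lie{so}_4\oplus\lie{so}_3)$ and $(\lie{sp}_6,\lie{gl}_3)$. They carry varieties of excess $1$ with Richardson orbits
\[
(B_2,[2^2,1^2]),\qquad(B_3,u)\ \text{ and }\ (A_2,[2^3]+u),\qquad(\tilde A_2,[3^2]),
\]
respectively. By Proposition~\ref{P:mono}, these exclude everything outside the rows FI.

In those rows $\dim X\le24=\dim K$. It remains to examine restrictions to $B_3$ and $C_3$.

Let $\cO_P$ be $A_2$ or $\tilde A_2$. Then $r(a)\le1$ in such a restriction, since $\cO_P\not\ge B_2$. By \S\ref{S:classical}, infinite type requires $Q'$ to be a Borel subgroup, with $a=(2;3)$ in $(\lie{so}_7,\lie{so}_4\oplus\lie{so}_3)$ or $a=(2;2)$ in $(\lie{sp}_6,\lie{gl}_3)$. In the first case $\lie m^\theta$ has full rank in $\lie m$, so it has the root $2\eta$. The Richardson orbits are therefore $(A_2,[2^3]+u)$ or $(\tilde A_2,[3^2])$, and both are excluded.

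In the remaining row $K/Q=\bbP^1$, and it comes from the root $2\eta$. By \S\ref{S:classical}, infinite type then requires $P'$ to be a Borel subgroup in $(\lie{so}_7,\lie{so}_4\oplus\lie{so}_3)$. This is impossible, since $\cO_P\not\ge B_3$.

\subsection{$(\lie e_6,\lie f_4)$}
The rows EIV are of finite type by \cite{HNOO}. In all other cases $\cO_P\ge2A_2$ and $\cO_Q\ge\tilde A_2$. There is a Levi piece $SL_3\times SL_3$ whose factors are exchanged by $\theta$. It carries the triple flag variety $(1^3,1^3,1^3)$, which has exactly these Richardson orbits. So $X$ is of infinite type by Proposition~\ref{P:mono}.

\subsection{$(\lie e_6,\lie{sp}_8)$}
The nonzero weights of $\lie s$ are $\pm e_i\pm e_j$ and $\pm e_1\pm e_2\pm e_3\pm e_4$. The weights of $\lie g$ in $\langle e_1+e_2,e_3+e_4\rangle$ give a Levi piece $(\lie{sl}_4,\lie{so}_4)$. By Proposition~\ref{P:AI} it carries varieties of infinite type with Richardson orbits $(A_3,[2^2,1^4])$ and $(A_2,[2^4])$. We always have $\cO_Q\ge[2^2,1^4]$, and we have $\cO_Q\ge[2^4]$ unless $b=(1;6)$. This excludes everything outside the rows EI.

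The row $L=D_5$ is of finite type by \cite{HNOO}. Let $P$ be small and $K/Q=\bbP^7$, so that $\dim X\le32<\dim K$. In every restriction $M_K/Q'$ is a projective space. The factors of proper Levi pieces are of the following kinds: inner of type $A_1$ or $A_2$; diagonal of type $A_1$ or $A_2$; AI or AII with $n=4,6$; BDI with $p+q=8$.

In the diagonal case, the third flag has at most two steps. In type AI, $b$ is trivial or Siegel and $\ell(a)\le3$. In type AII, $n=4$ or $b_0\ge n-2$. In type BDI, one of $b,c$ is trivial and $\ell(\tilde a)\le3$. All these restrictions are of finite type by \eqref{E:MWZ} and \S\ref{S:classical}.

\subsection{Inner involutions of $\lie e_6$, $\lie e_7$ and $\lie e_8$}
The following five varieties have excess $1$.
\[
\begin{array}{c|c|c|c|c}
&(\lie m,\lie m^\theta)&(a;b,c)&\cO_{P'}&\cO_{Q'}\\\hline
(\mathrm E_1)&(\lie{sl}_4,\ \lie{sl}_2\oplus\lie{sl}_2\oplus\C)&(1^4;1^2,1^2)&A_3&2A_1\\
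(\mathrm E_2)&(\lie{so}_8,\ \lie{so}_4\oplus\lie{so}_4)&((1^3;2);(2;0),(;4))&D_4&A_1\\
(\mathrm E_3)&(\lie{so}_8,\ \lie{so}_4\oplus\lie{so}_4)&((2;4);(1;2),(1;2))&A_2&4A_1\\
(\mathrm E_4)&(\lie{sl}_6,\ \lie{sl}_3\oplus\lie{sl}_3\oplus\C)&(2^3;1^3,1^3)&2A_2&2A_2\\
(\mathrm E_5)&(\lie{so}_{10},\ \lie{so}_4\oplus\lie{so}_6)&((3;4);(2;0),(1,1;2))&A_2+2A_1&A_1+A_3
\end{array}
\]
We say that $(\mathrm E_i)$ \emph{holds} if some Levi piece carries this variety with $\cO_{P'}\subset\overline{\cO_P}$ and $\cO_{Q'}\subset\overline{\cO_Q}$. By Proposition~\ref{P:mono}, $X$ is then of infinite type. We prove the converse in three steps.

\emph{Step 1: the Levi pieces.} They correspond to the following configurations of roots of $\lie k$.
\begin{itemize}
\item For $(\mathrm E_1)$ and $(\mathrm E_4)$: a subsystem $2A_1$, respectively $2A_2$, with a weight of $\lie s$ orthogonal to neither component.
\item For $(\mathrm E_2)$ and $(\mathrm E_3)$: four orthogonal roots whose half-sum is a weight of $\lie s$.
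\item For $(\mathrm E_5)$: a subsystem $A_3+2A_1$ whose span contains a weight of $\lie s$.
\end{itemize}
The module $\lie s$ is $\bigwedge^3\C^6\otimes\C^2$ for EII, $S^+\oplus S^-$ for EIII, $\bigwedge^4\C^8$ for EV, $S^+\otimes\C^2$ for EVI, $\C^{27}\oplus(\C^{27})^*$ for EVII, $S^+$ for EVIII, and $\C^{56}\otimes\C^2$ for EIX. Here $S^\pm$ are the half-spin modules. Their weights give the following complete list of the $K$-orbits generated by $\cO_{Q'}$.

\begin{center}\small
\begin{tabular}{c|c|c|c|c}
&$(\mathrm E_1)$&$(\mathrm E_3)$&$(\mathrm E_4)$&$(\mathrm E_5)$\\\hline
EII&$[2^2,1^2]$;\ $[2,1^4]+u$&$[2^3]+u$&$[3^2]$&$[4,2]$;\ $[4,1^2]+u$\\
EIII&$[2^4,1^2]$&none&none&none\\
EV&$[2^2,1^4]$&$[2^4]$&$[3^2,1^2]$&$[4,2,1^2]$\\
EVI&$[2^4,1^4]$;\ $[2^2,1^8]+u$&$[2^6]^++u$&$[3^4]$&$[4^2,2^2]^+$;\ $[4^2,1^4]+u$\\
EVII&$2A_1$&none&$2A_2$&none\\
EVIII&$[2^4,1^8]$&$[2^8]^+$&$[3^4,1^4]$&$[4^2,2^2,1^4]$\\
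EIX&$2A_1$;\ $A_1+u$&$(3A_1)''+u$&$2A_2$&$(A_3+A_1)''$;\ $A_3+u$
\end{tabular}
\end{center}

For instance, a half-spin weight is orthogonal to one of $e_1+e_2$ and $e_1-e_2$, so this pair does not occur in $(\mathrm E_1)$. For EIII and EVII, the center of $\lie k$ acts nontrivially on every weight of $\lie s$, so no such weight is in the span of the roots of $\lie k$. In the other five cases the four roots in $(\mathrm E_3)$ meet every simple factor of $\lie k$. So in these cases $(\mathrm E_2)$ holds as soon as $\cO_P\ge D_4$.

\emph{Step 2: comparison of orbits.} For $\lie{sl}_n$, the partition of $\cO_Q$ is the transpose of $b$. For $\lie{so}_{2n}$ it is the orthogonal collapse of the transpose of $\tilde b$ \cite{CM}, and its number of parts is $\max(b_0,b_1)$ rounded up to an even number. For $\lie e_6$ and $\lie e_7$ we use (R1)--(R3).

If $P$ is not small, then $(\mathrm E_1)$ fails exactly when $\cO_Q$ is the orbit of a root vector or is $[3,1^{2n-3}]\subset\lie{so}_{2n}$. Given this, $(\mathrm E_3)$--$(\mathrm E_5)$ fail too, and $(\mathrm E_2)$ requires $P$ to be medium, except for EIII.

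If $P$ is small, then $(\mathrm E_1)$ and $(\mathrm E_2)$ fail. The orbits $2A_1$ and $(3A_1)''$ give no condition, and all others give the condition $(\mathrm E_3)$. The orbit $2A_2$ adds $(\mathrm E_4)$; here $(\mathrm E_5)$ is redundant, because each of its entries dominates an entry of $(\mathrm E_3)$ or $(\mathrm E_4)$. The orbits $A_2+2A_1$ and $A_2+3A_1$ add $(\mathrm E_5)$ but not $(\mathrm E_4)$.

It follows that all five conditions fail exactly in the rows of Table~\ref{Tab:exc}. In these rows we have $\chi(X)\le0$, by the following bounds.
\[
\begin{array}{c|ccccccc}
&\mathrm{EII}&\mathrm{EIII}&\mathrm{EV}&\mathrm{EVI}&\mathrm{EVII}&\mathrm{EVIII}&\mathrm{EIX}\\\hline
\dim X\le&37&45&60&66&78&114&120\\
\dim K&38&46&63&69&79&120&136
\end{array}
\]

\emph{Step 3: proper restrictions.} Suppose that all five conditions fail. Then they fail for every restriction of type $E$, which therefore has excess at most $0$ by Step 2. Suppose that a classical restriction is of infinite type. By Proposition~\ref{P:DIII} we may take it to be of type AIII, or of type BDI with $p,q$ even. So it satisfies some $\cH{ijk}$, applied to $(\tilde a;\tilde b,\tilde c)$ in type BDI.

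Let $P$ be small. Then the condition is $\cH{211}$ or, after exchanging $b$ and $c$, $\cH{321}$. In type AIII the first gives $(\mathrm E_4)$, and the second would need a Levi subgroup of type $A_8$. In type BDI the first gives $a\ge(2;4)$ or $a\ge(3;2)$, both with Richardson orbit $A_2$. Also $b$ and $c$ restrict to Borel subgroups of $SO_4$. This is $(\mathrm E_3)$. The second gives $a\ge(3;4)$ with $b$ nontrivial, and $c$ restricts to a Borel subgroup of $SO_6$. This gives $(\mathrm E_5)$.

Let $P$ be not small. By Step 2, $\overline{\cO_Q}$ contains neither an orbit of type $A_2$ nor an orbit listed under $(\mathrm E_1)$. If both $b$ and $c$ were nontrivial, it would contain an orbit listed under $(\mathrm E_1)$. The same is true in type BDI if $\ell(\tilde c)\ge3$, by restriction to $(\lie{so}_6,\lie{so}_2\oplus\lie{so}_4)$. In type AIII, $\ell(c)\ge3$ would give $A_2$.

So one of $b,c$ is trivial and the other flag has two steps. The condition must then be $\cH{132}$ or $\cH{123}$, and the flag of $P'$ has at least seven steps. Hence $\cO_P\ge A_6$ or $\cO_P\ge D_4$, and so $\cO_P\ge D_4$ by (R3). This leaves only EIII with $b=(1;8)$, which is of finite type for all $P$ by \cite{HNOO}.

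\medskip
By Proposition~\ref{P:restr}, we have proved the following.

\begin{theorem}\label{T:exc}
Let $G$ be simple of exceptional type, with $P\ne G$ and $Q\ne K$. Then $G/P\times K/Q$ is of finite type if and only if it satisfies a row of Table~\ref{Tab:exc}.
\end{theorem}

{\small
\begin{longtable}{l|l|l}
\hline
$(\lie g,\lie k)$&$L$&$Q$\\\hline\hline
G: $(\lie g_2,\lie{sl}_2\oplus\lie{sl}_2)$&$A_1$, $\tilde A_1$&maximal\\\hline
FI: $(\lie f_4,\lie{sp}_6\oplus\lie{sl}_2)$&$C_3$&$b_0\ge4$ or $\epsilon=0$\\
&$B_3$&$b_0\ge4$ or $b=(3;0)$\\
&$A_2+\tilde A_1$, $\tilde A_2+A_1$, $B_2$, $A_2$&$b$ trivial\\\hline
FII: $(\lie f_4,\lie{so}_9)$&$\dim G/P\le20$&any\\
&$\tilde A_2$&not a Borel subgroup\\
&any&$\dim K/Q\le12$\\\hline
EI: $(\lie e_6,\lie{sp}_8)$&$D_5$&any\\
&small&$b=(1;6)$\\\hline
EII: $(\lie e_6,\lie{sl}_6\oplus\lie{sl}_2)$&$D_5$&any\\
&small&$b_1\ge4$; or $b_1=3$, $\epsilon=0$\\
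&$A_5$&$\epsilon=0$\\
&$A_4+A_1$&$b=(2^3)$, $\epsilon=0$\\
&medium&$b=(6)$; or $b=(5,1)$, $\epsilon=0$\\\hline
EIII: $(\lie e_6,\lie{so}_{10}\oplus\C)$&small&any\\
&any&$b=(1;8)$\\\hline
EIV: $(\lie e_6,\lie f_4)$&$D_5$, $A_5$, $A_4+A_1$, $A_4$&any\\
&any&$L_Q=C_3$\\\hline
EV: $(\lie e_7,\lie{sl}_8)$&$E_6$&any\\
&small&$b_1\ge5$\\
&medium&$b=(7,1)$\\\hline
EVI: $(\lie e_7,\lie{so}_{12}\oplus\lie{sl}_2)$&$E_6$&any\\
&small&$b_0\ge8$ or $b=(6;0)^-$\\
&small&$\max(b_0,b_1)\ge5$, $\epsilon=0$\\
&$D_6$&$\epsilon=0$\\
&$A_6$&$b\in\{(4;4),(4,2;0)^-\}$, $\epsilon=0$\\
&medium&$b$ trivial; or $b=(1;10)$, $\epsilon=0$\\\hline
EVII: $(\lie e_7,\lie e_6\oplus\C)$&$E_6$, $D_6$, $A_6$&any\\
&$D_5+A_1$&$L_Q\in\{D_5,A_5,A_4+A_1,A_4\}$\\\hline
EVIII: $(\lie e_8,\lie{so}_{16})$&small&$b_0\ge10$ or $b=(8;0)^-$\\
&medium&$b=(1;14)$\\\hline
EIX: $(\lie e_8,\lie e_7\oplus\lie{sl}_2)$&small&$L_Q\in\{E_7,D_6\}$\\
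&$E_7$&$\epsilon=0$\\
&$D_7$&$L_Q\in\{E_6,A_6\}$, $\epsilon=0$\\
&medium&$L_Q=E_7$\\\hline
\caption{Exceptional $G/P\times K/Q$ of finite type}\label{Tab:exc}
\end{longtable}}

\section{Classification of triple flag varieties}\label{S:triple}

Let $G$ be simple and $X=G/P_1\times G/P_2\times G/P_3$, with all $P_i$ proper. Write $L_i$ and $\cO_i$ for the Levi factors and the Richardson orbits. Here $\chi(X)=\dim X-\dim G$, and the restrictions are triple flag varieties of factors of Levi subgroups. The triples \eqref{E:MWZ} have Richardson orbits
\begin{equation}\label{E:three}
(A_2,A_2,A_2),\qquad(2A_1,A_3,A_3),\qquad(3A_1,2A_2,A_5).
\end{equation}

\subsection{Exceptional groups}

\begin{theorem}\label{T:triple}
For $G$ exceptional, $X$ is of finite type if and only if, up to order, one of the following holds.
\begin{enumerate}
\item $G=F_4$, $L_1=C_3$, $L_2=B_3$, and $P_3$ is maximal or $L_3=B_2$.
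\item $G=E_6$, $L_1=D_5$, and $P_2$ is small.
\item $G=E_7$, $L_1=E_6$, and $L_2\in\{E_6,D_6,A_6\}$.
\item $G=E_7$, $L_1=E_6$, $L_2=D_5+A_1$, and $L_3$ is one of the types listed in \textup{(R4)}.
\end{enumerate}
In particular there are none for $G_2$ and $E_8$.
\end{theorem}

\begin{proof}
For $G_2$ we have $\dim X\ge15>14$.

Let $G=F_4$ and let $X$ be of finite type. The first triple in \eqref{E:three}, for long and for short roots, forces $L_1=C_3$ and $L_2=B_3$ up to order. Each of the Levi subgroups $B_3$ and $C_3$ has flag varieties of dimensions $6$, $7$ and $9$. Their Richardson orbits are $A_1+\tilde A_1$, then $A_2$ or $\tilde A_2$ respectively, and the regular orbit. As $6+7+9>21$, we get $\cO_3\not\ge B_3$ and $\cO_3\not\ge C_3$. This is (1).

Conversely, assume (1). Then $\dim X\le50<52$. In $B_3$ and $C_3$, a flag variety of dimension at least $7$ has Richardson orbit $\ge A_2$ and $\ge\tilde A_2$ respectively. One of dimension at least $8$ has orbit $\ge B_2$. So restrictions to these groups have dimension at most $6+7+8=21$. In $B_2$ the bound is $3+3+4=10$, in $A_2$ and $\tilde A_2$ it is $2+3+3=8$, and in rank one it is $3$. All excesses are at most $0$.

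Let $G$ be of type $E$ and let $X$ be of finite type. By (R1), the first triple in \eqref{E:three} excludes $E_8$ and forces $L_1$ to be as stated. The second triple then forces $P_2$ to be small, up to order. If $G=E_7$ and $\cO_2=2A_2$, the third triple in the Levi subgroup $A_5''$ forces $\cO_3\not\ge A_5''$. So one of (2)--(4) holds.

Cases (2) and (3) are of finite type by \S\ref{SS:known}(2). In case (4) we have $\dim X\le27+42+63<133$. A restriction to $E_6$ has a trivial factor or falls under (2).

A restriction to type $A$ could dominate only the third triple in \eqref{E:three}, and only in the given order. Since $\cO_1=(3A_1)''\not\ge(3A_1)'$, the Levi subgroup would be $A_5''$. This is excluded by the condition on $\cO_3$.

Consider a restriction to $D_m$ with $4\le m\le6$. The first type is trivial, $(1;2m-2)$ or Siegel, because $\cO_1\not\ge A_2$. The second type $x$ has $\ell(\tilde x)\le3$. By \S\ref{SS:known}(2), only the pair $(6;0)$, $(4;4)$ remains, with dimensions $15$ and $22$. Since $\dim SO_{12}=66$, the excess is positive only if the third factor is the full flag variety. Then $\cO_3\ge D_6\ge A_5''$, which is excluded.
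\end{proof}

\begin{remark}
Part (1) agrees with \cite{BDEK}, except for $L_3=B_2$. That case is stated there to be of infinite type, on the basis of a computation which is not displayed. However, the types $B_2$ and $A_2+\tilde A_1$ have the same Richardson orbit. By Theorem~\ref{I:null}, or by \cite{AG}, they cannot behave differently.
\end{remark}

\subsection{Even orthogonal groups}
Matsuki \cite{Ma2} works with $O_{2n}$, whose flag varieties may be disconnected. His list therefore gives the triples of types that are of finite type for all choices of families of Lagrangians. The following supplement passes to the connected group.

\begin{proposition}
Let $G=SO_{2n}$ with $n\ge4$. Finite type is independent of the choice of families, with two exceptions.
\begin{enumerate}
\item For $n=4$, $X$ is of finite type if and only if two of its factors form a spherical variety.
\item For $n=6$ and the types $(6;0)$, $(4;4)$, $(2^3;0)$, $X$ is of finite type if and only if the two Lagrangians are in different families.
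\end{enumerate}
\end{proposition}

\begin{proof}
A variety of infinite type has an orthogonal restriction of positive excess, or a restriction \eqref{E:MWZ} to some $GL_m$. Such a restriction occurs for all choices of families, unless $m=n$. So we may assume $n\in\{4,6\}$.

Let $n=4$ and let $X$ be of finite type. By the first triple in \eqref{E:MWZ}, one type has $\tau_1\le2$. By triality we may assume that it is $(1;6)$. The second triple, in $SO_6$, shows that another type $x$ is not $\ge(1,1;2)$, so $\ell(\tilde x)\le4$. These two factors form a spherical variety by \S\ref{SS:known}(2).

Let $n=6$. We may assume that the types admit the third triple in \eqref{E:MWZ} but not the first two. Then they are $(6;0)$, $(4;4)$ and a type $x$ with $\tau_1(x)=6$. If $x\neq(2^3;0)$, its Richardson orbit is stable under $O_{12}$, so the families do not matter. If $x=(2^3;0)$, the restriction to $GL(W)$ occurs when both Lagrangians meet $W$ in dimension $3$. This is possible exactly when they are in the same family. The orthogonal restrictions have excess at most $0$, by the last paragraph of the proof of Theorem~\ref{T:triple}.
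\end{proof}

\end{document}
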